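\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\eps}{\varepsilon}

\title{Percolation of sub-Poisson point processes:\\ dimension-free bounds and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B{\l}aszczyszyn and Yogeshwaran proved that a point process whose void probabilities and moment measures are dominated by those of a Poisson process has a non-trivial critical radius $r_c$ for continuum percolation. They asked whether the Poisson process maximizes $r_c$ among the processes below it in the directionally convex order. We show that the answer is negative in every dimension $d\ge2$, but that it is positive up to a universal factor in the intensity. Precisely, every weakly sub-Poisson process of intensity $\lambda$ satisfies $1\le\lambda\theta_d(2r_c)^d\le M_0$, where $\theta_d$ is the volume of the unit ball and $M_0$ is an absolute constant. The earlier upper bound grows exponentially with $d$. The largest possible ratio of $r_c$ to the Poisson critical radius is $1+\Theta(1/d)$. The proof of the upper bound combines a counting argument with the index of a Dirac operator. We also determine the critical radius for $k$-percolation to first order as $k\to\infty$, uniformly over the class.
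\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60G55, 82B43, 60E15; secondary 60K35, 60D05.\\
\emph{Keywords.} Sub-Poisson point process, Boolean model, percolation, directionally convex ordering, high dimension, Dirac operator.}

\section{Introduction}\label{s:intro}

Most of what is known about Gilbert's model of continuum percolation \cite{Gilbert} concerns the Poisson process and relies on its independence properties; see \cite{MR}. B{\l}aszczyszyn and Yogeshwaran \cite{BY} showed that the existence of a phase transition needs much less. It is enough that the process \emph{clusters less} than a Poisson process, as measured by void probabilities and moment measures. In this paper we ask how far the critical radius of such a process can be from the Poisson one, and on which side it lies.

\subsection{$k$-percolation}
Throughout, $d\ge2$, $B_r(x)$ is the closed Euclidean ball, and $\theta_d$ is the volume of $B_1(0)$. We call a point process on $\R^d$ \emph{homogeneous of intensity $\lambda$} if it is simple and its mean measure is $\lambda\,dx$, with $0<\lambda<\infty$. Stationarity is not required. The homogeneous Poisson process is denoted by $\Phi_\lambda$.

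\begin{defn}
Let $\cC_k(\Phi,r)$ be the set of points of $\R^d$ that lie in at least $k$ of the balls $B_r(x)$, $x\in\Phi$. It \emph{percolates} if it has an unbounded connected subset. We put
\[
r_c^k(\Phi)=\inf\{r:\PP(\cC_k(\Phi,r)\text{ percolates})>0\},\qquad r_c(\Phi)=r_c^1(\Phi).
\]
\end{defn}

The set $\cC_1(\Phi,r)$ percolates exactly when the \emph{Gilbert graph}, which joins points of $\Phi$ at distance at most $2r$, has an infinite component. A scale-invariant form of $r_c$ is
\[
M_c(\Phi)=\lambda\theta_d\,(2r_c(\Phi))^d .
\]
For the Poisson process this is the critical mean degree of the Gilbert graph.

\subsection{Clustering and percolation --- a conjecture}
We use two notions of low clustering from \cite{BY,BY2}. We write $|X|$ for the volume of a set $X$.

\begin{defn}
A homogeneous process $\Phi$ of intensity $\lambda$ is \emph{$\nu$-weakly sub-Poisson} if $\PP(\Phi(X)=0)\le e^{-\lambda|X|}$ for all bounded Borel sets $X$. It is \emph{$\alpha$-weakly sub-Poisson} if $\EE\prod_i\Phi(X_i)\le\prod_i\lambda|X_i|$ for all finite families of disjoint bounded Borel sets. It is \emph{weakly sub-Poisson} if both conditions hold. It is \emph{sub-Poisson} if $\Phi\le_{dcx}\Phi_\lambda$ in the directionally convex order, which is recalled in Section~\ref{s:dcx}.
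\end{defn}

Homogeneous processes that are sub-Poisson, determinantal or negatively associated are weakly sub-Poisson \cite{BY2}. The main theorem of \cite{BY} states that
\[
0<c(\lambda)\le r_c(\Phi)\le r_c^k(\Phi)\le c(\lambda,k)<\infty
\]
for every stationary weakly sub-Poisson process. The constants depend on $d$, and the lower one does not grow with $k$. For $k=1$, the best upper bound in \cite[Section 3.3]{BY} is $r_c(\Phi)\le\sqrt d\,(\log(3^d-2)/\lambda)^{1/d}$, that is,
\begin{equation}\label{e:old}
M_c(\Phi)\le\theta_d(2\sqrt d)^d\log(3^d-2)=\bigl(\sqrt{8\pi e}+o(1)\bigr)^d,\qquad \sqrt{8\pi e}\approx8.27 .
\end{equation}
By contrast, $M_c(\Phi_\lambda)\to1$ as $d\to\infty$, by a theorem of Penrose \cite{Penrose}.

One expects that spreading points more evenly helps percolation. This led to the conjecture in \cite[Section 5]{BY} that the Poisson process itself gives the optimal upper bound:
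\begin{equation}\label{e:conj}
\Phi\le_{dcx}\Phi_\lambda\quad\Longrightarrow\quad r_c(\Phi)\le r_c(\Phi_\lambda).
\end{equation}
The heuristic is sound for two points that act \emph{in parallel}, where negative correlation makes it more likely that one of them is present. For two points that act \emph{in series}, both are needed, and negative correlation is harmful. We will see that the $dcx$ order allows all the negative correlation to be placed on pairs in series.

\subsection{Results}
Our first result removes the dimension from \eqref{e:old}.

\begin{thm}\label{t:main}
There is an absolute constant $M_0$ such that, for every $d\ge2$ and every homogeneous weakly sub-Poisson process $\Phi$ on $\R^d$,
\[
1\le M_c(\Phi)\le M_0 .
\]
Moreover, $\cC_1(\Phi,r)$ percolates almost surely whenever $\lambda\theta_d(2r)^d\ge M_0$.
\end{thm}

The lower bound is the known path-counting bound (see \cite[Section 6]{BY2}), and it is asymptotically attained by $\Phi_\lambda$. The upper bound is new. It shows that \eqref{e:conj} holds once $\Phi_\lambda$ is replaced by $\Phi_{\lambda/M_0}$ in the conclusion. Our second result shows that some such factor is necessary, in each dimension and also in the limit.

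\begin{thm}\label{t:counter}
There is an absolute constant $c_0>0$ with the following property. For every $d\ge2$ and $\lambda>0$ there is a homogeneous process $\Phi\le_{dcx}\Phi_\lambda$, invariant under isometries and with a finite range of dependence, such that
\[
M_c(\Phi)\ge(1+c_0)M_c(\Phi_\lambda).
\]
In particular, \eqref{e:conj} is false in every dimension $d\ge2$.
\end{thm}

Taking $d$-th roots, we obtain the exact order of the worst case.

\begin{cor}
There are absolute constants $c,C>0$ such that, for all $d\ge2$,
\[
1+\frac cd\le\sup_\Phi\frac{r_c(\Phi)}{r_c(\Phi_\lambda)}\le1+\frac Cd .
\]
The supremum may be taken over either the sub-Poisson or the weakly sub-Poisson processes of intensity $\lambda$.
\end{cor}

\paragraph{Further results}
For general $k$, a much simpler argument gives bounds that match to first order as $k\to\infty$.

\begin{thm}\label{t:k}
There is an absolute constant $C$ such that, for all $d\ge2$, $k\ge1$ and every homogeneous weakly sub-Poisson process $\Phi$, with $\ell=\log(kd)$,
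\[
k-C\sqrt{kd\ell}\le\lambda\theta_d\,r_c^k(\Phi)^d\le k+C\bigl(\sqrt{k\ell}+\ell\bigr).
\]
The lower bound uses only the $\alpha$-condition and the upper bound only the $\nu$-condition.
\end{thm}

\subsection{Paper organization}
Section~\ref{s:notions} collects notation and basic inequalities. Theorems~\ref{t:main} and~\ref{t:k} are proved in Section~\ref{s:bounds}. The process of Theorem~\ref{t:counter} is constructed in Section~\ref{s:example}. Section~\ref{s:conclusion} lists what remains open.

\subsection{Related work}
The comparison of clustering is developed in \cite{BY,BY2} and surveyed in \cite{BY3}. We know of no later improvement of \eqref{e:old} for this class and of no earlier resolution of \eqref{e:conj}. A $dcx$ \emph{super}-Poisson process with $r_c=0$ is constructed in \cite[Section 4]{BY}, and \eqref{e:conj} was proposed as what might survive that example. Particular repulsive processes are treated in \cite{GY,GKP}, and a perturbed lattice in \cite{BS}. The result of \cite{Penrose} is proved by comparison with a branching random walk, which needs conditional independence that is not available here.

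Several of our tools are borrowed. Lemma~\ref{l:path} is the Lipschitz percolation argument of \cite{DDGHS}. The greedy selection in Lemma~\ref{l:thin} is in the spirit of Kleitman and Winston \cite{KW}, and the dyadic truncation there is Maz'ya's (see \cite{BCLS}). The operator in Lemma~\ref{l:index} goes back to Callias \cite{Callias} and Witten \cite{Witten}, and our use of it is modelled on the band-width estimates of Zeidler \cite{Zeidler} and Cecchini \cite{Cecchini} in scalar curvature geometry. Section~\ref{s:alld} uses the method of Aizenman and Grimmett \cite{AG}, which was adapted to the Gilbert graph by Franceschetti, Penrose and Rosoman \cite{FPR}.

\section{Notions, notation and basic observations}\label{s:notions}

\subsection{Point processes}
We identify a simple point process with its set of points and write $\#$ for cardinality. The letter $C$ denotes absolute constants, which may change from line to line and never depend on $d$. The norm $\|\cdot\|$ is that of $L^2(\R^d)$.

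We use the Mecke formula \cite[Chapter 4]{LP}: for measurable $g\ge0$,
\begin{equation}\label{e:mecke}
\EE\sum_{F\subset\Phi_\lambda,\ \#F=j}g(F,\Phi_\lambda\setminus F)=\frac{\lambda^j}{j!}\int\EE\,g(\{x_1,\dots,x_j\},\Phi_\lambda)\,dx_1\cdots dx_j .
\end{equation}
The same formula holds with independent marks.

\subsection{Weakly sub-Poisson point processes}
If $\Phi$ is homogeneous and $\alpha$-weakly sub-Poisson, its factorial moment measures are bounded by those of $\Phi_\lambda$ \cite[Section 2.2]{BY}. Equivalently, for every measurable $w\ge0$ on finite sets,
\begin{equation}\label{e:fact}
\EE\sum_{H\subset\Phi}w(H)\le\EE\sum_{H\subset\Phi_\lambda}w(H).
\end{equation}
Let $X$ be a bounded Borel set and $m=\lambda|X|$. By \cite[Section 3.1]{BY}, the inequality $\EE e^{s\Phi(X)}\le\exp(m(e^s-1))$ holds for $s\le0$ under the $\nu$-condition and for $s\ge0$ under the $\alpha$-condition. The usual Poisson tail bounds follow:
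\begin{align}
\PP(\Phi(X)\le t)&\le e^{-(m-t)^2/(2m)}&&\text{for }0\le t\le m,\text{ under the $\nu$-condition},\label{e:low}\\
\PP(\Phi(X)\ge t)&\le e^{-(t-m)^2/(2t)}&&\text{for }t\ge m,\text{ under the $\alpha$-condition}.\label{e:up}
\end{align}
Consider $s$ disjoint sets of the same volume as $X$. Applying these bounds to their union shows that all $s$ counts are at most $t$ (respectively at least $t$) with probability at most the $s$-th power of the right-hand side.

\subsection{Directionally convex ordering}\label{s:dcx}
A measurable function $f:\R^n\to\R$ is \emph{directionally convex} ($dcx$) if
\begin{equation}\label{e:dcx}
f(a+v)+f(a+w)\le f(a)+f(a+v+w)\qquad\text{for all }a\in\R^n\text{ and }v,w\in[0,\infty)^n .
\end{equation}
We write $\Phi\le_{dcx}\Phi'$ if $\EE f(\Phi(X_1),\dots,\Phi(X_n))\le\EE f(\Phi'(X_1),\dots,\Phi'(X_n))$ for all bounded Borel sets $X_i$ and all $dcx$ functions $f$ for which both expectations are finite.

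\section{Location of the phase transition for sub-Poisson point processes}\label{s:bounds}

The proof of Theorem~\ref{t:main} goes as follows. Split the points of a large block into two sets with no edge between them, and call the \emph{interface} the region where both sets have substantial density. A counting argument shows that no slowly varying function can put much of its mass on the interface (Lemma~\ref{l:thin}). If there were no percolation, some interface would cut across a long tube of such blocks. We then need a slowly varying function that does charge it. The interface may be so strongly curved that a function of the distance to it will not do. We obtain the function as the modulus of a zero mode of a Dirac operator (Lemma~\ref{l:index}).

\subsection{Auxiliary discrete models}
In the next two lemmas, the sites of a lattice are declared \emph{bad} at random.

\begin{lem}\label{l:path}
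Suppose that any $s$ distinct sites of $\Z^2$ are all bad with probability at most $10^{-s}$, for every $s$. Then almost surely there is a function $b:\Z\to\Z$ with $|b(i+1)-b(i)|\le1$ such that no site $(i,b(i))$ is bad.
\end{lem}

\begin{proof}
Call a site reachable if it is the end of a self-avoiding path from the horizontal axis, each step of which is either $(0,1)$ into a bad site or $(\pm1,-1)$. A path that ends at height $j\ge0$ and has $u$ upward steps has $u\ge j$ and $2u-j$ steps in all. So $(i,j)$ is reachable with probability at most $\sum_{u\ge j}9^u10^{-u}$. By the Borel--Cantelli lemma, each column has a highest reachable site $(i,b(i)-1)$. The site $(i,b(i))$ is not bad, since otherwise it would be reachable. The sites $(i\pm1,b(i)-2)$ are reachable, so $b(i\pm1)\ge b(i)-1$.
\end{proof}

\begin{lem}\label{l:nopath}
Suppose that any $s$ sites of $\Z^d$ at mutual $\ell^\infty$-distance at least $4$ are all bad with probability at most $\beta^s$, where $\beta<9^{-d}$. Then almost surely there is no infinite self-avoiding path of bad sites with steps of $\ell^\infty$-length one.
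\end{lem}

\begin{proof}
Given such a path, let $z_1$ be its first site. Let $z_{i+1}$ be the site that follows its last visit to $\{z:\|z-z_i\|_\infty\le3\}$. The sites $z_i$ are at mutual distance at least $4$, and consecutive ones are at distance exactly $4$. For fixed $z_1$ there are at most $9^{ds}$ choices of $z_1,\dots,z_s$, and $(9^d\beta)^s\to0$.
\end{proof}

\subsection{Bounds on averages and zero modes}\label{s:analytic}
In Sections~\ref{s:analytic}--\ref{s:proof} we scale space so that $2r=\sqrt d$. We put $B=B_{\sqrt d}(0)$ and $M=\lambda|B|$. The \emph{cells} are the cubes $9(z+[0,1)^d)$, $z\in\Z^d$. Since $|B|\le(2\pi e)^{d/2}\le4.5^d$, the mean number of points in a cell satisfies
\[
N:=\lambda9^d\ge2^dM .
\]
Let $\bar h$ be the function obtained by averaging $h$ over each cell. Define
\[
Ph(x)=\frac1{|B|}\int_Bh(x+z)\,dz,\qquad
\cE(h)=\langle h,h-Ph\rangle=\frac1{2|B|}\iint_{x-y\in B}(h(x)-h(y))^2\,dx\,dy .
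\]

\begin{lem}\label{l:avg}
\begin{enumerate}
\item For $h\in L^2$, we have $\cE(h)\le2\|h\|^2$, $\|h-Ph\|^2\le2\cE(h)$ and $\|h-\bar h\|^2\le C\cE(h)$.
\item For $h\in H^1(\R^d)$, we have $\cE(h)\le\|\nabla h\|^2$ and $\|h-\bar h\|\le3\|\nabla h\|$.
\item If $0\le f\le1$, then $Pf$ is $1$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be uniform in $B$. The Fourier multiplier of $P$ is $p(t)=\EE\cos(tZ_1)\in[-1,1]$, where $t=|\xi|$. This gives the first two bounds in~1. Since $\EE Z_1^2\le1$, it also gives the first bound in~2. The second bound in~2 is the Poincar\'e inequality on a cube of side $9$, whose constant is $9/\pi$ in every dimension.

Given $Z_2,\dots,Z_d$, the coordinate $Z_1$ is uniform on an interval $[-Y,Y]$. By log-convexity of the Gamma function,
\[
\EE\frac1Y=\frac{2\theta_{d-1}}{\theta_d\sqrt d}\le\sqrt{\frac{2(d+1)}{\pi d}}<1 .
\]
As $|B\setminus(B+x)|/|B|\le|x|\,\theta_{d-1}/(\theta_d\sqrt d)$, this proves~3.

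Next, $p(t)=\EE[\sin(tY)/(tY)]$, so $t^2p(t)^2\le\min(t^2,1)$. We also have $1-(\sin s)/s\ge\frac17\min(s^2,1)$ and $\PP(Y\ge\frac12)\ge\frac12$, so $1-p(t)\ge\frac1{56}\min(t^2,1)$. Hence $\|\nabla Ph\|^2\le56\,\cE(h)$. Since $h\mapsto h-\bar h$ is an orthogonal projection,
\[
\|h-\bar h\|\le\|h-Ph\|+3\|\nabla Ph\|\le C\cE(h)^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:index}
Let $\eps>0$ and let $V:\R^d\to\R^d$ be such that $V(x)-\eps x$ is bounded and Lipschitz. Then there is $\phi\in H^1(\R^d)$ with $\|\phi\|=1$ and
\[
\|\nabla\phi\|^2+\int|V|^2\phi^2\le\int\sum_{j=1}^d|\nabla V_j|\,\phi^2 .
\]
\end{lem}

\begin{proof}
On the exterior algebra $\bigwedge\R^d$, let $a_j^*$ be exterior multiplication by $e_j$ and let $a_j$ be its adjoint. Put $c_j=a_j^*-a_j$ and $\hat c_j=a_j^*+a_j$. These $2d$ matrices anticommute with each other and exchange even and odd forms. Each $c_j$ is skew with $c_j^2=-1$, and each $\hat c_j$ is symmetric with $\hat c_j^2=1$.

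Let $\mathcal H$ be the space of functions $\psi\in H^1(\R^d;\bigwedge\R^d)$ with $|x|\psi\in L^2$. It embeds compactly in $L^2$. On $\mathcal H$ define
\[
\cD_V=\sum_j(c_j\partial_j+V_j\hat c_j).
\]
Integration by parts gives, first for test functions and then by density for all $\psi\in\mathcal H$,
\begin{equation}\label{e:square}
\|\cD_V\psi\|^2=\|\nabla\psi\|^2+\int|V|^2|\psi|^2+\sum_j\int\Bigl\langle\Bigl(\sum_i(\partial_iV_j)c_i\Bigr)\hat c_j\psi,\psi\Bigr\rangle .
\end{equation}
The matrix in the $j$-th term of the last sum has norm $|\nabla V_j|$.

Let $\cD_0$ be the operator for $V=\eps x$. Since $c_j\hat c_j=2a_j^*a_j-1$, on forms of degree $q$ we have
\[
\cD_0^2=-\Delta+\eps^2|x|^2-\eps d+2\eps q .
\]
The expansion in Hermite functions shows that $\cD_0$ is self-adjoint with domain $\mathcal H$ and has discrete spectrum. Its kernel is spanned by the $0$-form $e^{-\eps|x|^2/2}$. Thus $\cD_0:\mathcal H_{\rm even}\to L^2_{\rm odd}$ is a Fredholm operator of index $1$.

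The difference $\cD_V-\cD_0$ is bounded on $L^2$, and so it is compact from $\mathcal H_{\rm even}$ to $L^2_{\rm odd}$. Therefore $\cD_V$ also has index $1$, and there is $\psi\in\mathcal H$ with $\|\psi\|=1$ and $\cD_V\psi=0$. Take $\phi=|\psi|$, and use \eqref{e:square} together with $|\nabla\phi|\le|\nabla\psi|$.
\end{proof}

\subsection{Regular blocks and their interfaces}
From now on $\Phi$ is weakly sub-Poisson. Fix $\eta\in(0,\frac12)$ and a positive multiple $K$ of $9$, and put $L=Kd$. The \emph{blocks} are the cubes
\[
\Lambda_z=(z_1L,z_2L,0,\dots,0)+[-3L,3L)^d,\qquad z\in\Z^2 .
\]
Each block is a union of at most $L^d$ cells. For a union of cells $W$ and a finite set $F\subset W$, define
\begin{equation}\label{e:DS}
D=W\setminus(F+B),\qquad S=\{x\in W:P\one_D(x)<\eta\}.
\end{equation}

\begin{defn}
A block $\Lambda$ is \emph{regular} if the following two conditions hold.
\begin{itemize}
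\item[(R1)] Every cell of $\Lambda$ contains at least $(1-\eta)N$ points of $\Phi$.
\item[(R2)] For all unions of cells $W'\subset W\subset\Lambda$, all $F\subset\Phi\cap W$ with $\#F\le\lambda|W|/(\eta M)$, and each $X\in\{D,S,D\cup S\}$,
\[
\Phi(X\cap W')\le\lambda|X\cap W'|+\eta\lambda|W| .
\]
\end{itemize}
\end{defn}

\begin{lem}\label{l:regular}
There is $M_0=M_0(\eta,K)$, independent of $d$, such that for $M\ge M_0$ and every $s$, any $s$ distinct blocks are all irregular with probability at most $10^{-s}$.
\end{lem}

\begin{proof}
Put $\delta=40^{-72}$. Blocks whose indices are congruent modulo $6$ are disjoint. So among $s$ irregular blocks there are at least $s/72$ disjoint ones that violate the same condition. It suffices to show, for each of the two conditions, that $t$ given disjoint blocks all violate it with probability at most $\delta^t$. Indeed, the probability in the lemma is then at most $2\cdot2^s\delta^{s/72}\le10^{-s}$. We will use
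\begin{equation}\label{e:entropy}
L^d\le\exp\bigl(2^d(1+\log K)\bigr)\le\exp\bigl(N(1+\log K)/M\bigr).
\end{equation}

For (R1), choose a deficient cell in each block and apply \eqref{e:low}. This gives the bound $(L^de^{-\eta^2N/2})^t$. By \eqref{e:entropy} and $N\ge M$, it is at most $\delta^t$ when $M$ is large.

For (R2), define
\[
Z_\Lambda=\sum_{W\ne\emptyset,\,W',\,F,\,X}\ \ \sum_{G\subset(\Phi\setminus F)\cap X\cap W'}2^{\#F}\eta^{\#G}(1+\eta)^{-\lambda|X\cap W'|-\eta\lambda|W|},
\]
where the first sum runs over the choices in (R2). The sum of $2^{\#F}\eta^{\#G}$ over $G$ is at least $(1+\eta)^{\Phi(X\cap W')}$. So $Z_\Lambda\ge1$ whenever (R2) fails.

Grouping terms according to $H=F\cup G$, we can write $Z_\Lambda=\sum_{H\subset\Phi\cap\Lambda}w(H)$ with a deterministic function $w\ge0$. A product of such sums over disjoint blocks has the same form. By \eqref{e:fact}, its expectation is at most that for the Poisson process, and the latter factorizes. It remains to show that $\EE Z_\Lambda\le\delta$ for $\Phi_\lambda$.

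Fix $W$ consisting of $m$ cells, and put $n=\lambda|W|=mN$ and $\sigma=1/(\eta M)\le1$. For deterministic $F$, write $y=\lambda|X\cap W'|\le n$. Then
\[
\EE(1+\eta)^{\Phi_\lambda(X\cap W')-y-\eta n}=e^{\eta y}(1+\eta)^{-y-\eta n}\le e^{-n((1+\eta)\log(1+\eta)-\eta)}\le e^{-\eta^2n/3}.
\]
By \eqref{e:mecke}, the summation over $F$ contributes a factor of at most
\[
\sum_{j\le\sigma n}\frac{(2n)^j}{j!}\le\sigma^{-\sigma n}e^{2\sigma n},
\]
which is at most $e^{\eta^2n/12}$ when $M$ is large. There are at most $L^{dm}$ choices of $W$, $2^m$ choices of $W'$ and three choices of $X$. Hence
\[
\EE Z_\Lambda\le\sum_{m\ge1}\bigl(6L^de^{-\eta^2N/4}\bigr)^m .
\]
By \eqref{e:entropy}, this is at most $\delta$ for large $M$, uniformly in $d$.
\end{proof}

The next lemma is deterministic.

\begin{lem}\label{l:thin}
There is an absolute constant $C_0\ge1$ with the following property. Let $\Lambda$ be a regular block. Let $\Phi\cap\Lambda$ be partitioned into sets $A$ and $A'$ that are not joined by any edge of the Gilbert graph. Let $f:\R^d\to[0,1]$ be a measurable function equal to $\#(A\cap Q)/\Phi(Q)$ on each cell $Q\subset\Lambda$, and put $T=\{\frac14<Pf<\frac34\}$. Then every $\phi\in H^1(\R^d)$ that vanishes outside $\Lambda$ satisfies
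\[
\int_T\phi^2\le C_0\bigl(\|\nabla\phi\|^2+\eta\|\phi\|^2\bigr).
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $W\subset\Lambda$ be a union of cells. Let $\zeta:\R^d\to[0,1]$ be constant on cells and vanish outside $W$. We claim that
\begin{equation}\label{e:step1}
\int_T\zeta^2\le C\mathcal R,\qquad\text{where }\mathcal R=\cE(\zeta)+\eta|W| .
\end{equation}

Starting from $F=\emptyset$, add to $F$ a point $x\in A\cap W$ with $|(x+B)\cap W\setminus(F+B)|\ge\eta|B|$, as long as such a point exists. Each addition covers a new part of $W$ of volume at least $\eta|B|$. So the final set satisfies $\#F\le\lambda|W|/(\eta M)$.

Define $D$ and $S$ by \eqref{e:DS}. The stopping rule gives $A\cap W\subset S$. Since no point of $A'$ is adjacent to $F$, we have $A'\cap W\subset D$. In particular $\Phi\cap W\subset D\cup S$. For any union of cells $W'\subset W$, conditions (R1) and (R2) give
\[
(1-\eta)\lambda\int_{W'}f\le\#(A\cap W')\le\lambda|S\cap W'|+\eta\lambda|W| .
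\]
Take $W'=W\cap\{f>\overline{\one_S}\}$. Argue in the same way for $A'$ and $D$, and for $\Phi\cap W$ and $D\cup S$. We obtain
\begin{equation}\label{e:three}
\int_W(f-\overline{\one_S})_+\le2\eta|W|,\qquad
\int_W(1-f-\overline{\one_D})_+\le2\eta|W|,\qquad
|W\setminus(D\cup S)|\le2\eta|W| .
\end{equation}

Put $h=\zeta\one_D$. We have $|h(x)-h(y)|\le|\zeta(x)-\zeta(y)|$ unless one of $x,y$ lies in $D$ and the other in $W\setminus D$. By the definition of $S$ and the last bound in \eqref{e:three},
\[
\cE(h)\le\cE(\zeta)+\int_{W\setminus D}P\one_D\le\cE(\zeta)+3\eta|W|\le3\mathcal R .
\]
Write $g\approx g'$ if $\|g-g'\|^2\le C\mathcal R$. By Lemma~\ref{l:avg}, $\bar h\approx h\approx Ph$.

On $S\cap D$ we have $h=\zeta$ and $Ph<\eta$. So $\zeta\one_{S\cap D}\le|h-Ph|+\eta\one_W$, and therefore $\zeta\one_{S\cap D}\approx0$. Averaging over cells gives $\zeta\,\overline{\one_{S\cap D}}\approx0$. On $W$ we have $\one_S+\one_D-1\le\one_{S\cap D}$, and hence
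\[
|1-f-\overline{\one_D}|\le(1-f-\overline{\one_D})_++(f-\overline{\one_S})_++\overline{\one_{S\cap D}} .
\]
The first two terms on the right are at most $1$, so \eqref{e:three} also bounds the integrals of their squares. It follows that
\[
\zeta(1-f)\approx\zeta\,\overline{\one_D}=\bar h\approx h .
\]
For any $g$ with $0\le g\le1$, Jensen's inequality gives $\|\zeta Pg-P(\zeta g)\|^2\le2\cE(\zeta)$. Since $P$ is a contraction on $L^2$,
\[
\zeta(1-Pf)\approx P(\zeta(1-f))\approx Ph\approx\zeta\one_D .
\]
On $T$ we have $|1-Pf-\one_D|\ge\frac14$. This proves \eqref{e:step1}.

\emph{Step 2.} We may assume that $\phi\ge0$. For $j\in\Z$ put
\[
W_j=\{\bar\phi>2^j\}\subset\Lambda,\qquad\zeta_j=\min\{1,(2^{-j}\bar\phi-1)_+\}.
\]
The functions $2^j\zeta_j$ are non-decreasing functions of $\bar\phi$, and their sum is $\bar\phi$. Hence $\sum_j4^j\cE(\zeta_j)\le\cE(\bar\phi)$. We also have $\sum_j4^j|W_j|\le\frac43\|\phi\|^2$ and $\bar\phi^2\le16\sum_j4^j\zeta_j^2$. Summing \eqref{e:step1} for the pairs $(\zeta_j,W_j)$ with weights $4^j$ gives
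\[
\int_T\bar\phi^2\le C\bigl(\cE(\bar\phi)+\eta\|\phi\|^2\bigr).
\]
By Lemma~\ref{l:avg}, $\|\phi-\bar\phi\|^2\le9\|\nabla\phi\|^2$ and $\cE(\bar\phi)\le2\cE(\phi)+4\|\phi-\bar\phi\|^2\le C\|\nabla\phi\|^2$. The lemma follows.
\end{proof}

\subsection{Percolation in the Boolean model}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:fact}, the expected number of self-avoiding paths with $n$ edges that start in a unit cube is at most $\lambda M^n$. So there is no percolation when $M<1$.

For the upper bound, fix the absolute constants
\[
\kappa=\frac1{90C_0},\qquad\eta=\frac{\kappa^2}4,\qquad K\in9\Z\ \text{ with }K\ge\frac{12}{\kappa^2},
\]
and suppose that $M\ge M_0(\eta,K)$. By Lemmas~\ref{l:regular} and~\ref{l:path}, almost surely there is a $1$-Lipschitz function $b:\Z\to\Z$ such that all the blocks $\Lambda^i=\Lambda_{(i,b(i))}$ are regular. Let $U=\bigcup_i\Lambda^i$. We assume that all components of the Gilbert graph on $\Phi\cap U$ are finite, and we derive a contradiction.

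\emph{The interface.} Let $A$ be the union of the components that meet $\{x_1<0\}$. A component that meets both $\{x_1<0\}$ and $\{x_1\ge0\}$ has a point in the bounded set $U\cap\{-\sqrt d\le x_1<0\}$. So $A\cap\{x_1\ge0\}$ is finite.

Define $f=\#(A\cap Q)/\Phi(Q)$ on each cell $Q\subset U$, and $f=\one\{x_1<0\}$ outside $U$. There is then $R<\infty$ such that $Pf=1$ on $\{x_1\le-R\}$ and $Pf=0$ on $\{x_1\ge R\}$. Put $T=\{\frac14<Pf<\frac34\}$.

Let $g:\R\to\R$ be the piecewise linear function with $g(iL)=b(i)L$. It is $1$-Lipschitz. Consider the tube
\[
\Gamma=\{x:\ |x_2-g(x_1)|\le L,\ \ |x_j|\le L\text{ for }j\ge3\}.
\]
The functions $\chi_i=\min\{1,\operatorname{dist}(\cdot,\R^d\setminus\Lambda^i)/L\}$ are $L^{-1}$-Lipschitz, and $\chi_i=1$ on $\Gamma\cap\{|x_1-iL|\le L/2\}$. Each point lies in at most six of the blocks $\Lambda^i$. Apply Lemma~\ref{l:thin} to $\chi_i\phi$ in each block and sum over $i$. Since $L^{-2}\le\eta$, every $\phi\in H^1(\R^d)$ satisfies
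\begin{equation}\label{e:thin}
\int_{T\cap\Gamma}\phi^2\le6C_0\bigl(2\|\nabla\phi\|^2+(2L^{-2}+\eta)\|\phi\|^2\bigr)\le\frac1{5\kappa}\bigl(\|\nabla\phi\|^2+\eta\|\phi\|^2\bigr).
\end{equation}

\emph{A function that charges the interface.} Let $v=\kappa$ where $Pf\le\frac14$, let $v=-\kappa$ where $Pf\ge\frac34$, and let $v=\kappa(2-4Pf)$ on $T$. By Lemma~\ref{l:avg}, $v$ is Lipschitz and $|\nabla v|\le4\kappa\one_T$ almost everywhere. Let $\rho$ be the nearest-point projection of $\R$ onto $[-R,R]$. Put $\eps=\kappa^2/(4d)$ and
\[
V_1=v+\eps(x_1-\rho(x_1)),\qquad V_2=\eps\bigl(x_2-g(\rho(x_1))\bigr),\qquad V_j=\eps x_j\quad(j\ge3).
\]
Then $V(x)-\eps x$ is bounded and Lipschitz, and
\[
\sum_j|\nabla V_j|\le4\kappa\one_T+2\eps d=4\kappa\one_T+\frac{\kappa^2}2 .
\]
Outside $T$ we have $|V_1|\ge\kappa$, because $v$ has the sign of $x_1$ when $|x_1|\ge R$. On $T\setminus\Gamma$ we have $\rho(x_1)=x_1$, and so $|V|\ge\eps L\ge3$. In all cases,
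\[
|V|^2-\sum_j|\nabla V_j|\ge\frac{\kappa^2}2-5\kappa\one_{T\cap\Gamma}.
\]
By Lemma~\ref{l:index}, there is $\phi\in H^1(\R^d)$ with $\|\phi\|=1$ and
\[
\|\nabla\phi\|^2+\frac{\kappa^2}2\le5\kappa\int_{T\cap\Gamma}\phi^2 .
\]
By \eqref{e:thin}, the right-hand side is at most $\|\nabla\phi\|^2+\kappa^2/4$. This is a contradiction.
\end{proof}

\subsection{$k$-percolation in the Boolean model}

\begin{proof}[Proof of Theorem~\ref{t:k}]
Scale space so that $r=1$, and put $m=\lambda\theta_d$ and $\delta=1/(2kd)$. In each half of the proof, $C$ is a sufficiently large absolute constant.

Suppose that $m\ge k+Ct$, where $t=\sqrt{k\ell}+\ell$. Tile the plane $\R^2\times\{0\}$ by closed unit squares, and call a square bad if it is not contained in $\cC_k(\Phi,1)$. A square contains at most $(3kd)^2$ points of the grid of spacing $\delta$. If the square is bad, then for one of these points $y$ the ball $B_{1-\delta}(y)$ contains fewer than $k$ points of $\Phi$. The mean number of points in this ball is
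\[
m'=m(1-\delta)^d\ge m\Bigl(1-\frac1{2k}\Bigr)\ge k+\frac{Ct}4 .
\]
Squares whose indices are congruent modulo $3$ give disjoint balls. By \eqref{e:low}, any $s$ such squares are all bad with probability at most $\beta^s$, where
\[
\beta=(3kd)^2e^{-(m'-k)^2/(2m')}\le(3kd)^2e^{-C\ell/16}\le10^{-9}.
\]
Among any $s$ distinct squares, at least $s/9$ have congruent indices. So Lemma~\ref{l:path} applies, and it gives an unbounded connected union of squares inside $\cC_k(\Phi,1)$.

Now suppose that $m\le k-C\sqrt{kd\ell}$. Tile $\R^d$ by closed unit cubes, and call a cube bad if it meets $\cC_k(\Phi,1)$. A cube contains at most $(kd)^{3d}$ points of the grid of spacing $1/(kd^2)$. If the cube is bad, then for one of these points $y$ the ball $B_{1+\delta}(y)$ contains at least $k$ points of $\Phi$. The mean number is at most $me^{1/(2k)}\le m+1\le k-\frac C2\sqrt{kd\ell}$. By \eqref{e:up}, Lemma~\ref{l:nopath} applies with
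\[
\beta=(kd)^{3d}e^{-C^2d\ell/8}<9^{-d}.
\]
Hence $\cC_k(\Phi,1)$ almost surely does not percolate.
\end{proof}

\section{Sub-Poisson point process with a larger critical radius}\label{s:example}

We now construct the counterexample to \eqref{e:conj}. In this section $r=\frac12$, so points are adjacent when they are at distance at most $1$. Let $\lambda_c\in(0,\infty)$ be the critical intensity of the Poisson process at this radius. Thus $M_c(\Phi_\lambda)=\lambda_c\theta_d$ for every $\lambda$.

\subsection{The construction}

\begin{exe}[Antithetic thinning along chains]\label{ex:twins}
Let $\Psi$ be a Poisson process of intensity $2\lambda$. Degrees always refer to the Gilbert graph of $\Psi$. A \emph{chain point} is a point of degree $2$ that has a neighbour of degree $2$. The components of the graph induced on the chain points are called \emph{chains}. Two adjacent chain points are \emph{twins} if the edge between them is shorter than every other chain edge that shares an endpoint with it. Pairs of twins are disjoint.

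Give the points of $\Psi$ independent uniform marks in $[0,1]$, and call a point \emph{open} if its mark is at most $\frac12$. The process $\Phi$ consists of the open points that have no twin, together with the point of smaller mark from each pair of twins.
\end{exe}

Given $\Psi$, each point is kept with probability $\frac12$. So $\Phi$ is homogeneous of intensity $\lambda$. It is clearly invariant under isometries. Whether a point is kept depends only on the marked configuration within distance $3$ of it, so $\Phi$ has a finite range of dependence.

\begin{prop}\label{p:dcx}
We have $\Phi\le_{dcx}\Phi_\lambda$. Moreover, almost surely, if $\Phi$ percolates then the set $\Psi^\circ$ of open non-chain points percolates.
\end{prop}

\begin{proof}
Fix bounded Borel sets $X_1,\dots,X_n$ and a $dcx$ function $f$, and condition on $\Psi$. A point $x$ that is kept adds the non-negative vector $v_x=(\one_{X_i}(x))_i$ to the vector of counts. Consider twins $x,y$, and let $a$ be the contribution of all other points. By \eqref{e:dcx},
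\[
\tfrac12\bigl(f(a+v_x)+f(a+v_y)\bigr)\le\tfrac14\bigl(f(a)+f(a+v_x)+f(a+v_y)+f(a+v_x+v_y)\bigr).
\]
So replacing the joint decision for $x$ and $y$ by two independent fair coins does not decrease the conditional expectation of $f$. Do this in turn for the finitely many pairs that meet $\bigcup_iX_i$. The result is an independent $\frac12$-thinning of $\Psi$, which has the law of $\Phi_\lambda$.

For the second statement, note that edge lengths are almost surely distinct. The shortest edge of a finite chain joins two twins, so no finite chain is contained in $\Phi$. A ray in an infinite chain either contains two twins or contains infinitely many points that are kept independently with probability $\frac12$. So almost surely no such ray is contained in $\Phi$. An infinite self-avoiding path that enters a chain from outside must either traverse the whole chain or follow a ray of it. Hence every infinite self-avoiding path in $\Phi$ eventually avoids the chain points, and its tail lies in $\Psi^\circ$.
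\end{proof}

\subsection{Strict inequality in every dimension}\label{s:alld}

\begin{prop}\label{p:alld}
For every $d\ge2$ there is $\lambda>\lambda_c$ for which $\Psi^\circ$ almost surely does not percolate.
\end{prop}

\begin{proof}
Let $\lambda\in(\lambda_c,2\lambda_c]$. We introduce two parameters $p\in[\frac14,\frac12]$ and $q\in[0,\frac12]$. Each point of $\Psi$ is now open with probability $p$ and \emph{fragile} with probability $q$, all independently.

Fix $n\ge4$ and put $\mathcal A=\{1<|x|\le n\}$. Call a point \emph{weak} if it has degree at most $1$, or if it has degree $2$ and a neighbour in $\mathcal A$ of degree at most $2$. A weak point remains weak when other points are deleted. A point is \emph{usable} if it lies in $\mathcal A$, is open, and is not both weak and fragile. A \emph{crossing} is a self-avoiding path in $\Psi$ from $B_1(0)$ to the complement of $B_n(0)$, all of whose interior vertices are usable. Let $\tau_n(p,q)$ be the probability that a crossing exists.

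Consider a path from $B_1(0)$ to the complement of $B_n(0)$ with interior vertices in $\mathcal A$. Any weak interior vertex of it is a chain point. Hence, by stationarity, if $\Psi^\circ$ percolates with positive probability then $\inf_n\tau_n(\frac12,\frac12)>0$. On the other hand, $\tau_n(p,0)\to0$ when $2p\lambda<\lambda_c$, because the open points form a Poisson process of intensity $2p\lambda$.

If a crossing exists, let $\Piv$ be the set of points that are interior vertices of every crossing. Otherwise let $\Piv=\emptyset$. Let $\Piv^*$ be the set of weak points of $\Piv$. We apply Russo's formula conditionally on $\Psi$, which is justified by $\EE\Psi(\mathcal A)<\infty$, and obtain
\begin{equation}\label{e:russo}
\partial_p\tau_n=\frac{\EE\#\Piv}p,\qquad-\partial_q\tau_n=\frac{\EE\#\Piv^*}{1-q}.
\end{equation}
We claim that
\begin{equation}\label{e:piv}
\EE\#\Piv\le C_d\,\EE\#\Piv^*,
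\end{equation}
where $C_d\ge1$ depends only on $d$. By \eqref{e:mecke}, it is enough to add a randomly marked point $x\in\mathcal A$ to $\Psi$ and to prove that $\PP(x\in\Piv)\le C_d\,\PP(x\in\Piv^*)$.

Suppose that $x\in\Piv$, and let $\gamma$ be a shortest crossing. It is an induced path with at least four edges, so $x$ has a neighbour $y$ among its interior vertices. We modify the configuration in two steps.
\begin{enumerate}
\item Delete all neighbours of $x$ and $y$ that are not on $\gamma$. They lie in $B_2(x)$. Now $x$ and $y$ have degree $2$, so $x$ is weak.
\item Remove the fragile mark from each interior vertex of $\gamma$ that is now both weak and fragile. These vertices became weak in step~1, so they lie in $B_4(x)$ and have degree $2$.
\end{enumerate}
After the modification, $\gamma$ is still a crossing, and every usable point was usable before. So every crossing was a crossing before, and now $x\in\Piv^*$.

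To bound the cost, let $E$ be the event that $x\in\Piv^*$ can be achieved by removing fragile marks from some points of degree at most $2$ in $B_4(x)$. We have shown that if $x\in\Piv$, then deleting some subset of $\Psi\cap B_2(x)$ produces a configuration in $E$. Summing over all subsets with \eqref{e:mecke} gives
\[
\PP(x\in\Piv)\le e^{2\lambda|B_2(0)|}\,\PP(E).
\]
A set of diameter at most $1$ contains at most three points of degree at most $2$. So $B_4(x)$ contains at most $J$ such points, where $J$ depends only on $d$. Given the positions of the points, removing a specified set of fragile marks is injective and does not decrease the probability of a marking, since $q\le\frac12$. Hence $\PP(E)\le2^J\,\PP(x\in\Piv^*)$. This proves \eqref{e:piv}.

By \eqref{e:russo} and \eqref{e:piv}, $\partial_p\tau_n\le-4C_d\,\partial_q\tau_n$. Put $c=1/(8C_d)$. Then $q\mapsto\tau_n(\frac12-c+2cq,q)$ is non-increasing on $[0,\frac12]$, and therefore
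\[
\tau_n(\tfrac12,\tfrac12)\le\tau_n(\tfrac12-c,0).
\]
Choose $\lambda\in(\lambda_c,2\lambda_c]$ with $(1-2c)\lambda<\lambda_c$. Then the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{A uniform gap in high dimension}

\begin{prop}\label{p:highd}
If $\lambda\theta_d=1.001$ and $d$ is sufficiently large, then $\Psi^\circ$ almost surely does not percolate.
\end{prop}

\begin{proof}
Put $M=1.001$ and $a=1-e^{-4M}$. A direct computation gives $M^{17}a<0.9987$. Let $n=17d^2$. Call a cube $n(z+[0,1)^d)$ bad if it contains the first vertex of an induced path $x_0,\dots,x_n$ in $\Psi^\circ$. This event depends only on the marked configuration within distance $n+2$ of the cube. So cubes whose indices are at mutual $\ell^\infty$-distance at least $4$ are independent. An infinite component of $\Psi^\circ$ contains an infinite induced path, and all the cubes it visits are bad. By Lemma~\ref{l:nopath}, it suffices to show that a cube is bad with probability less than $9^{-d}$.

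Fix an induced path $x_0,\dots,x_n$ and add its vertices to $\Psi$. For $0\le j<d^2$ put $y_j=x_{17j+1}$. Consider the set
\[
B_1(x_{17j+1})\cup B_1(x_{17j+2})\subset B_2(y_j).
\]
It contains no point of $\Psi$ with probability at least $1-a$, and in that case $y_j$ is a chain point. Call $j$ \emph{fresh} if $|y_j-y_i|>4$ for all $i<j$. The sets attached to fresh indices are disjoint. So \eqref{e:mecke} gives
\[
\PP(\text{the cube is bad})\le\lambda n^dM^n\,\EE a^{\#\{j\text{ fresh}\}},
\]
where the expectation is over a random walk $(x_i)$ whose steps $Z_i$ are uniform in $B_1(0)$.

Put $\pi_d=\sup_y\PP(|y+Z_1+\dots+Z_{17}|\le4)$. We claim that $\pi_d$ is exponentially small in $d$. Only $|y|\le21$ matters, and then all partial sums $w=y+Z_1+\dots+Z_i$ with $i\le17$ satisfy $|w|\le38$. We have $\PP(|Z_1|^2<0.995)=0.995^{d/2}$, and $\PP(Z_1\cdot u<-t)\le e^{-dt^2/2}$ for unit vectors $u$. So each step increases $|w|^2$ by at least $0.99$, except with exponentially small probability. Since $17\cdot0.99>16$, the claim follows.

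Given the walk up to $y_{j-1}$, the index $j$ fails to be fresh with probability at most $d^2\pi_d$. By successive conditioning, for large $d$,
\[
\PP(\text{the cube is bad})\le\lambda n^d\bigl(M^{17}(a+d^2\pi_d)\bigr)^{d^2}\le\lambda n^d\,0.999^{d^2}.
\]
As $\lambda n^d=e^{O(d\log d)}$, this is less than $9^{-d}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
If $\Psi^\circ$ almost surely does not percolate, then Proposition~\ref{p:dcx} gives $r_c(\Phi)\ge\frac12$, that is, $M_c(\Phi)\ge\lambda\theta_d$. By Proposition~\ref{p:alld}, in each dimension we can therefore achieve
\[
M_c(\Phi)>\lambda_c\theta_d=M_c(\Phi_\lambda).
\]
By Proposition~\ref{p:highd}, for all large $d$ we can achieve $M_c(\Phi)\ge1.001$. Since $\lambda_c\theta_d\to1$ by \cite{Penrose}, the ratios $M_c(\Phi)/M_c(\Phi_\lambda)$ can be kept above a constant $1+c_0>1$ for all $d\ge2$. A dilation changes the intensity to any prescribed value and preserves all the stated properties.
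\end{proof}

\section{Concluding remarks}\label{s:conclusion}

For ordinary percolation, Theorems~\ref{t:main} and~\ref{t:counter} show that clustering less than the Poisson process does not always help, and that it can cost at most a bounded factor in the intensity. They do not identify that factor. The constant $M_0$ produced by our proof is very large, and in low dimensions the explicit bound \eqref{e:old} is numerically better. We do not know the value of $\limsup_{d\to\infty}\sup_\Phi M_c(\Phi)$, only that it lies between $1.001$ and $M_0$.

For $k$-percolation, Theorem~\ref{t:k} is asymptotically exact when $k/(d\log d)\to\infty$. For smaller $k\ge2$, we have not shown that the critical intensities of weakly sub-Poisson and Poisson processes agree up to a universal factor.

Finally, the process of Example~\ref{ex:twins} chooses its repelling pairs after inspecting their surroundings. The inequality $r_c(\Phi)\le r_c(\Phi_\lambda)$ may still hold for more rigid classes, such as determinantal processes or the perturbed lattices of \cite{BY2,BS}. Our counterexample does not decide these cases.

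\begin{thebibliography}{99}\small

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste. Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.} 44 (1995), 1033--1074.

\bibitem{BS} I. Benjamini and A. Stauffer. Perturbing the hexagonal circle packing: a percolation perspective. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 1141--1157.

\bibitem{BY} B. B{\l}aszczyszyn and D. Yogeshwaran. Clustering and percolation of point processes. \emph{Electron. J. Probab.} 18 (2013), no.~72. Section numbers refer to arXiv:1112.2227.

\bibitem{BY2} B. B{\l}aszczyszyn and D. Yogeshwaran. On comparison of clustering properties of point processes. \emph{Adv. in Appl. Probab.} 46 (2014), 1--20. arXiv:1111.6017.

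\bibitem{BY3} B. B{\l}aszczyszyn and D. Yogeshwaran. Clustering comparison of point processes with applications to random geometric models. In \emph{Stochastic Geometry, Spatial Statistics and Random Fields}, Lecture Notes in Math. 2120, Springer, 2015. arXiv:1212.5285.

\bibitem{Callias} C. Callias. Axial anomalies and index theorems on open spaces. \emph{Comm. Math. Phys.} 62 (1978), 213--234.

\bibitem{Cecchini} S. Cecchini. A long neck principle for Riemannian spin manifolds with positive scalar curvature. \emph{Geom. Funct. Anal.} 30 (2020). arXiv:2002.07131.

\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow. Lipschitz percolation. \emph{Electron. Commun. Probab.} 15 (2010), 14--21.

\bibitem{FPR} M. Franceschetti, M. D. Penrose and T. Rosoman. Strict inequalities of critical probabilities on Gilbert's continuum percolation graph. arXiv:1004.1596.

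\bibitem{GY} H.-O. Georgii and H. J. Yoo. Conditional intensity and Gibbsianness of determinantal point processes. \emph{J. Stat. Phys.} 118 (2005), 55--84.

\bibitem{GKP} S. Ghosh, M. Krishnapur and Y. Peres. Continuum percolation for Gaussian zeroes and Ginibre eigenvalues. \emph{Ann. Probab.} 44 (2016), 3357--3384.

\bibitem{Gilbert} E. N. Gilbert. Random plane networks. \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 533--543.

\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without $4$-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MR} R. Meester and R. Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{Penrose} M. D. Penrose. Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.} 6 (1996), 528--544.

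\bibitem{Witten} E. Witten. Supersymmetry and Morse theory. \emph{J. Differential Geom.} 17 (1982), 661--692.

\bibitem{Zeidler} R. Zeidler. Band width estimates via the Dirac operator. \emph{J. Differential Geom.} 122 (2022). arXiv:1905.08520.

\end{thebibliography}
\end{document}
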